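\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\newcommand{\ob}{\overline b}
\newcommand{\ub}{\underline b}
\newcommand{\fin}{f_{\rm in}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Blowup for Landau--Coulomb]{Finite time blowup of bounded solutions to the inhomogeneous Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the three-dimensional inhomogeneous Landau equation with Coulomb potential is not globally solvable in the weighted $L^\infty$-spaces in which its local theory is set. We construct a smooth initial datum $0\le \fin\le 1$, with bounded velocities and finite moments of every order, for which every solution satisfies $\|f(t)\|_{L^\infty}=(1-8\pi t)^{-1}$. This is exactly the growth allowed by the maximum principle. The mass, energy, and entropy densities stay bounded up to the blowup time, and the blowup takes place at spatial infinity.

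On the torus, the same construction shows that the maximum principle is sharp for smooth solutions. Hence no weighted $L^\infty$-norm of the data controls the solution up to time $1/(8\pi)$. The mechanism is a form of evaporative cooling and does not involve the Euler equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
The subject of this paper is the Landau equation with Coulomb potential in three dimensions,
\begin{equation}\label{e.landau}
(\partial_t+v\cdot\nabla_x)f=A[f]:\nabla_v^2f+8\pi f^2,
\qquad
A[f](v)=\int_{\R^3}\frac{\Pi(v-v_*)}{|v-v_*|}\,f(v_*)\dd v_*,
\end{equation}
where $\Pi(z)$ is the orthogonal projection onto $z^\perp$. When $f$ does not depend on $x$, Guillen and Silvestre \cite{GS} proved that solutions stay bounded for all time. The corresponding question for inhomogeneous solutions is a central problem of kinetic theory.

Two recent developments frame the question. First, singular solutions have been obtained from implosions of the compressible Euler equations, for the Landau equation in \cite{BCGJVY} and for the cutoff Boltzmann equation in \cite{JSWZZ}. Both constructions need a kinetic exponent $\gamma>\sqrt3$, whereas the physical exponents are $-3\le\gamma\le1$. Second, Golding and Henderson \cite{GH} and Golding, Henderson, and Silvestre \cite{GHS} showed that, in the Coulomb case $\gamma=-3$, a solution continues for as long as $\|f(t)\|_{L^\infty}$ is integrable in time. A local Maxwellian built on an Euler flow with bounded entropy is bounded. Any blowup for \eqref{e.landau} must therefore come from what is called in \cite{GHS} a \emph{genuinely kinetic} mechanism. We exhibit such a mechanism.

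\medskip
\noindent\textbf{The Riccati blowup scenario.}

\smallskip

At a maximum point of $f$, the diffusion in \eqref{e.landau} is nonpositive. Data with $\fin\le1$ therefore lead to
\begin{equation}\label{e.riccati}
\|f(t)\|_{L^\infty}\le F(t)\coloneqq\frac1{1-8\pi t}
\qquad\text{for } t<T^*\coloneqq\frac1{8\pi}.
\end{equation}
One expects \eqref{e.riccati} to be far from optimal. A plateau of height $H$ and radius $W$ in velocity generates a diffusion coefficient of size $HW^2$. This erodes the plateau in a time of order $1/H$, regardless of $W$, and $1/H$ is also the time that the reaction term needs to double the height. Unlike for a semilinear heat equation, widening the plateau gains nothing.

We show that transport defeats this balance completely. It can be used to remove the eroded edge of the plateau again and again, so that the center never feels the diffusion.

\subsection{Main results}

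\subsubsection{The mathematical setting}
The spatial domain $\Omega$ is $\R^3$ or $\T^3$. We consider nonnegative classical solutions such that $\brak v^8f$ is bounded on compact time intervals. This is the class provided by the existence theory of Henderson, Snelson, and Tarfulea \cite{HST}; see Section \ref{ss.solution}. Our lower bounds hold for \emph{every} solution in the class, so no uniqueness theorem is needed.

\subsubsection{The blowup theorem}

\begin{theorem}\label{t.main}
Let $\Omega=\R^3$. There is $\fin\in C^\infty(\R^6)$ satisfying
\[
0\le\fin\le1,\qquad \fin=0\ \text{ for }|v|\ge1,\qquad
\iint\brak x^k\fin\dd v\dd x<\infty\ \text{ for all }k,\qquad
\fin\in H^s\ \text{ for all }s<3,
\]
for which the following statements hold.
\begin{enumerate}
\item[(i)] Equation \eqref{e.landau} has a solution on $[0,T^*)$ with datum $\fin$.
\item[(ii)] If $f$ is any solution on an interval $[0,T)$ with datum $\fin$, then $T\le T^*$ and
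\[
\|f(t)\|_{L^\infty}=\frac1{1-8\pi t}\qquad\text{for all }t\in[0,T).
\]
\item[(iii)] There is a universal constant $C$ such that every such solution satisfies
\[
\sup_{t<T,\ x\in\R^3}\int_{\R^3}\big(1+|v|^2+|\log f|\big)f\dd v\le C
\qquad\text{and}\qquad f(t,x,v)\le C\brak x .
\]
\end{enumerate}
\end{theorem}

To our knowledge, this is the first example of a bounded solution of \eqref{e.landau}, decaying in velocity, that becomes unbounded in finite time.

\medskip
\noindent\textbf{What remains open.}

\smallskip

By (iii), the solution stays bounded on every bounded set of positions, so the blowup occurs at spatial infinity. The datum is a sum of smooth bumps that become smaller and sparser as $|x|\to\infty$, while their heights tend to $1$. In particular, it is not uniformly continuous and it does not tend to zero pointwise. We do not construct a singularity at a finite point. Whether Schwartz data, or any single smooth datum on the torus, can blow up is not decided here.

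\medskip
\noindent\textbf{Idea of the proof.}

\smallskip

There are three ingredients.

First, a dilute stream of very fast particles moves almost freely, but it acts on slow particles as an \emph{external} diffusion $a(t,x):\nabla_v^2$. We choose streams that arrive at a prescribed time and narrowly miss a prescribed ball in $x$. The result is a short, strong pulse of diffusion that vanishes inside the ball. Slow particles outside the ball are scattered over so large a set of velocities that they no longer contribute to $A[f]$. In effect, the pulse multiplies $f$ by the indicator function of the ball.

Second, two such cuts at different times localize $f$ in velocity as well as in space. We cut at times $h,2h,3h,\dots$ with balls of geometrically decreasing radii. Each cut leaves a smaller plateau, whose height $m$ grows to $m+8\pi m^2h-O(h^2)$ before the next cut. This is the Euler scheme for the Riccati equation. Raising the phase-space density by repeatedly discarding most of a gas is the principle of evaporative cooling in atomic physics \cite{Hess}. Here the gas does the discarding itself.

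Third, equation \eqref{e.landau} is invariant under $(x,v)\mapsto(\eps x,\eps v)$, which changes neither time nor amplitude. The whole arrangement, including the fast streams, can thus be shrunk into an arbitrarily small region of phase space. We place infinitely many arrangements of increasing accuracy far from one another. Gluing examples of norm inflation in this way is a familiar device; see, e.g., Bourgain and Li \cite{BL}.

Like \cite{GH,GHS}, we argue with barriers. The new technical tool is a comparison principle that tolerates errors in $L^{4/3}_{x,v}$. This norm is weak enough to ignore the scattered particles and strong enough to control their contribution to $A[f]$.

\subsubsection{Failure of a priori estimates on the torus}
The amplification itself is local, and it has nothing to do with spatial infinity.

\begin{theorem}\label{t.torus}
Let $\Omega=\T^3$, $0<T<T^*$, and $\eps>0$. There is a solution on $[0,T^*)$ whose datum is smooth, satisfies $0\le\fin\le1$, and vanishes for $|v|\ge\eps$, such that
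\[
\frac1{1-8\pi t}-\eps\le\|f(t)\|_{L^\infty}\le\frac1{1-8\pi t}\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

Consequently, for no $m$ is there a nondecreasing function $\Phi\colon[0,\infty)\to[0,\infty)$ such that all periodic solutions with smooth data satisfy $\sup_{t<T^*}\|f(t)\|_{L^\infty}\le\Phi(\|\fin\|_{L^\infty_m})$.

\subsubsection{Blowup near arbitrary data}

\begin{corollary}\label{c.dense}
Let $\Omega=\R^3$, let $f_0\ge0$ be continuous and compactly supported, and let $\lambda>0$ and $0\le s<3$. There are smooth functions $0\le g\le\lambda$, vanishing for $|v|\ge1$ and arbitrarily small in $L^1\cap H^s$, such that no solution with datum $f_0+g$ exists beyond time $1/(8\pi\lambda)$.
\end{corollary}

\subsection{Organization}
Section \ref{s.context} compares our results with the literature, and Section \ref{s.prelim} collects the tools. In Section \ref{s.amplification}, we state the main estimate, Proposition \ref{p.amplify}, and deduce Theorem \ref{t.main}. Section \ref{s.reduction} reduces the main estimate to one lemma on slow particles and one on fast particles. These are proved in Sections \ref{s.slow} and \ref{s.fast}. Section \ref{s.upper} establishes the upper bounds, and Section \ref{s.consequences} contains the proofs of Theorem \ref{t.torus} and Corollary \ref{c.dense}.

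\subsection{Notation and terminology}
We write $\brak z=\sqrt{1+|z|^2}$, $\hat z=z/|z|$, $u_+=\max(u,0)$, and $\|f\|_{L^\infty_m}=\|\brak v^mf\|_{L^\infty}$. Throughout,
\[
D=\partial_t+v\cdot\nabla_x,\qquad \nabla^2=\nabla_v^2,\qquad p=\tfrac43 .
\]
Matrices are measured in the Frobenius norm, and $L^p$ without a subscript means $L^p(\R^3_x\times\R^3_v)$. Constants implicit in $\lesssim$ are universal unless stated otherwise.

\section{Relationship to known regularity and blowup results}\label{s.context}

\subsection{Continuation criteria}
The continuation theorem \cite[Theorem 1.3]{GHS} concerns continuous data in $L^\infty_m$, on $\R^3$ or $\T^3$. It states that either the solution is global or $\int\|f(t)\|_{L^\infty}\dd t$ diverges in finite time. Theorem \ref{t.main} shows that the second alternative occurs on $\R^3$. (For convenience, \cite{GHS} also assumes decay as $|x|\to\infty$, and notes that this assumption can be removed. Our solution does not satisfy it.) The lower bound $[8\pi(T^*-t)]^{-1}$ on the blowup rate, discussed after \cite[Corollary 1.2]{GHS}, is attained with equality.

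With Pauli blocking, $f$ is bounded by construction, and Golding and Henderson \cite{GH2} obtain global smooth solutions. Theorem \ref{t.torus} shows that, for the classical equation, a pointwise bound on the data is no substitute.

\subsection{Conditional regularity}
For moderately soft potentials, solutions are bounded and smooth if the mass, energy, and entropy densities are bounded above and the mass density is bounded below \cite{CSS,HS}. See \cite{IS} for the Boltzmann equation. By Theorem \ref{t.main}(iii), the three upper bounds alone do not control $\|f(t)\|_{L^\infty}$ in the Coulomb case. Our solution has finite total mass, so it does not address the version of this question that includes the lower bound.

\subsection{Other blowup scenarios}
In \cite{BCGJVY,JSWZZ}, the distribution function stays bounded while the macroscopic densities blow up. In Theorem \ref{t.main}, the roles are reversed. Chen \cite{Chen} obtained unbounded solutions of the homogeneous Landau equation after increasing the coefficient of its reaction term, whereas we do not modify the equation. Bedrossian, Gualdani, and Snelson \cite{BGS} excluded a class of approximately self-similar singularities with rate $(T^*-t)^{-1}$. Our solution has this rate but is not of that form.

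Blowup at spatial infinity at the ODE rate is known for semilinear heat equations \cite{GU}. There, the solution approaches a spatially constant solution at infinity. No such solution is available here, since $A[f]$ is infinite when $f$ is a positive constant.

\section{Preliminaries}\label{s.prelim}

\subsection{The collision operator}
Define
\[
I[u](v)=2\int_{\R^3}\frac{|u(v_*)|}{|v-v_*|}\dd v_*,\qquad\text{so that}\quad |A[u]|\le I[u].
\]
The Hardy--Littlewood--Sobolev inequality and rearrangement give, respectively,
\begin{equation}\label{e.HLS}
\|I[u]\|_{L^{12}(\R^3)}\lesssim\|u\|_{L^{4/3}(\R^3)}
\qquad\text{and}\qquad
\|I[u]\|_{L^\infty}\lesssim\|u\|_{L^\infty}\,|\supp u|^{2/3}.
\end{equation}
Since $\Pi(z)/|z|$ is the Hessian of $|z|$, and $\Delta^2|z|=-8\pi\delta_0$, we have
\begin{equation}\label{e.divdiv}
\partial_{v_i}\partial_{v_j}A_{ij}[f]=-8\pi f .
\end{equation}
If $f$ solves \eqref{e.landau}, then so do
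\begin{equation}\label{e.scaling}
f(t,x_0+\eps x,\eps v)\qquad\text{and}\qquad\lambda f(\lambda t,\lambda x,v),
\end{equation}
for any $x_0\in\R^3$ and $\eps,\lambda>0$.

\subsection{Notion of solution and known local existence}\label{ss.solution}
A \emph{solution} on $[0,T]$ is a continuous function $f\colon[0,T]\times\Omega\times\R^3\to[0,\infty)$ with the following properties. The function $\brak v^8f$ is bounded. For $t>0$, the derivatives $Df$, $\nabla_vf$, and $\nabla^2f$ are continuous and \eqref{e.landau} holds. A solution on $[0,T)$ is a solution on $[0,T']$ for each $T'<T$. We regard solutions on $\T^3=\R^3/\mathbb Z^3$ as periodic solutions on $\R^3$.

For any solution on $[0,T]$, the matrix $A[f]$ is nonnegative, and both $A[f]$ and $\nabla_vA[f]$ are bounded. We use the following result from \cite{HST}, in the form recorded in \cite[Theorem 3.1]{GHS}, with $\gamma=-3$ and $m=8$.

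\begin{theorem}\label{t.local}
Let $\fin\in L^\infty_8$ be continuous and nonnegative. Then \eqref{e.landau} has a solution with datum $\fin$ on some time interval. This solution can be extended for as long as $\|f(t)\|_{L^\infty_8}$ remains bounded.
\end{theorem}

\subsection{Two comparison principles}
In both lemmas, $f$ is a solution on an interval containing $[t_0,t_1]$. The function $u$ is continuous on $[t_0,t_1]\times\R^6$, and $Du$, $\nabla_vu$, and $\nabla^2u$ are continuous for $t>t_0$. In the first lemma, which is standard, $u$ may take the value $-\infty$, and the derivatives are only needed where $u>0$.

\begin{lemma}\label{l.max}
Suppose that $u$ is bounded above, $u(t_0)\le0$, and $Du\le A[f]:\nabla^2u+Cu$ on $\{u>0\}$ for some constant $C$. Then $u\le0$.
\end{lemma}

\begin{proof}
For $L$ large, $\eps e^{Lt}(1+|x|^2+|v|^2)$ is a strict supersolution for every $\eps>0$. It tends to infinity with $(x,v)$, so $u$ could only exceed it after a first contact point, which is impossible. Let $\eps\to0$.
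\end{proof}

\begin{lemma}\label{l.Lp}
Suppose that $\brak v^8u_+$ is bounded and that $Du\le A[f]:\nabla^2u+S$ on $\{u>0\}$, where $S\ge0$. Then, for $0\le\zeta\in C_c^\infty(\R^3_x)$,
\[
\iint\zeta\,u_+^p(t_1)\le\iint\zeta\,u_+^p(t_0)+\int_{t_0}^{t_1}\!\iint\Big(p\,\zeta\,S\,u_+^{p-1}+|v||\nabla\zeta|\,u_+^p\Big).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a convex $C^2$ function with $\Phi(0)=0$ and $0\le\Phi'(s)\le ps_+^{p-1}$. Then
\[
D\Phi(u)\le A[f]:\nabla^2\Phi(u)+pSu_+^{p-1}.
\]
Multiply by $\zeta(x)\chi_k(v)$, where $\chi_k=\chi(\cdot/k)$ is a standard cutoff, and integrate by parts. By \eqref{e.divdiv},
\[
\partial_{v_i}\partial_{v_j}\big(A_{ij}[f]\chi_k\big)=-8\pi f\chi_k+O(1/k).
\]
The first term is nonpositive, and $\zeta\Phi(u)$ is integrable. We conclude by letting $k\to\infty$ and then $\Phi(s)\uparrow s_+^p$.
\end{proof}

Note that the size of $A[f]$ does not appear in the conclusion of Lemma \ref{l.Lp}.

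\section{Amplification of the maximum}\label{s.amplification}

In this section, we state three results and deduce Theorem \ref{t.main} from them. For $\theta\in(0,1)$, let
\[
F_\theta(t)=\frac1{(1-\theta)^{-1}-8\pi t}
\]
be the solution of $F_\theta'=8\pi F_\theta^2$ with $F_\theta(0)=1-\theta$. The main estimate provides a compactly supported datum whose maximum follows $F_\theta$, provided that little arrives from far away.

\begin{proposition}\label{p.amplify}
Let $0<T<T^*$, $0<\theta<1/2$, and $M\ge F(T)$. There are $R_0\ge1$, $\delta>0$, and $g\in C_c^\infty(\R^6)$, with $0\le g\le1-\theta$ and $\supp g\subset\{|x|,|v|\le R_0\}$, that have the following property.

Let $f\le M$ be a solution on $[0,T']$, where $T'\le T$. Suppose that, for some $R\ge R_0$,
\begin{equation}\label{e.isolated}
f(0)=g\ \text{ on }\{|x|\le2R\}
\qquad\text{and}\qquad
\int_0^{T'}\!\!\int_{R\le|x|\le2R}\int_{\R^3}|v|f^p\dd v\dd x\dd t\le\delta .
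\end{equation}
Then $\|f(t)\|_{L^\infty}\ge F_\theta(t)-\theta$ for all $t\in[0,T']$.
\end{proposition}

The next lemma is used to verify \eqref{e.isolated}.

\begin{lemma}\label{l.decay}
Let $f$ be a solution on $[0,T]$, where $T\le T^*$, with $\|f(t)\|_{L^\infty_8}\le L$. Suppose that $f(0,x,v)=0$ whenever $|v|\ge L$ or $|x-x_0|\le r$. Then
\[
f(t,x_0,v)\le C_L\,e^{-r-|v|/2},
\]
where $C_L$ depends only on $L$.
\end{lemma}

Finally, we need upper bounds that remain uniform as $t\to T^*$.

\begin{proposition}\label{p.upper}
There are universal constants $N\ge7$, $c_*>0$, and $C$ with the following property. Let $\eta(x)$ be either $\brak x^{-1/(3N)}$ or a constant in $(0,1]$. Let $f$ be a solution on $[0,T]$, where $T<T^*$, such that
\begin{equation}\label{e.upper_hyp}
f(0)\le\frac1{1+\eta}\qquad\text{and}\qquad|v|^8f(0)\le c_*\eta^{2N}.
\end{equation}
Then
\[
f\le\min\Big\{F(t),\ \frac C{\eta(x-tv)},\ \frac C{|v|^8}\Big\}
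\qquad\text{and}\qquad
\int\big(1+|v|^2+|\log f|\big)f\dd v\le C.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.main}]
\textbf{Step 1: the datum.}
Fix sequences $T_n\uparrow T^*$ and $\theta_n\downarrow0$, with $\theta_1<1/2$. Let $R_n$, $\delta_n$, and $g_n$ be given by Proposition \ref{p.amplify} for $(T,\theta,M)=(T_n,\theta_n,F(T_n))$. Let $\eta=\brak x^{-1/(3N)}$. Given $\eps_n\in(0,1)$, set
\[
r_n=(\log\eps_n)^2\qquad\text{and}\qquad x_n=(4r_n,0,0),
\]
and put $r_0=1$. We choose $\eps_n$ inductively, so small that
\begin{equation}\label{e.eps_n}
\begin{gathered}
\eps_n\le\min\big\{2^{-n},\ \delta_n,\ R_n^{-2},\ \|g_n\|_{H^3}^{-n}\big\},\qquad r_n\ge10r_{n-1},\\
\eta\le\theta_n\quad\text{and}\quad\eps_n^4\le c_*\eta^{2N}\quad\text{on }B_1(x_n).
\end{gathered}
\end{equation}
This is possible because, on $B_1(x_n)$, the function $\eta$ is comparable to a negative power of $|\log\eps_n|$. Define
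\begin{equation}\label{e.datum}
\fin(x,v)=\sum_{n\ge1}g_n\Big(\frac{x-x_n}{\eps_n},\frac v{\eps_n}\Big).
\end{equation}

The $n$th term is supported in $\{|x-x_n|,|v|\le\eps_n^{1/2}\}$. These sets are disjoint and locally finite. Hence $\fin$ is smooth, takes values in $[0,1]$, and vanishes for $|v|\ge1$. The $n$th term has mass $\lesssim\eps_n^3$, and its $H^s$-norm is $\lesssim\eps_n^{3-s-1/n}$ for $0\le s\le3$. The claimed moment and Sobolev bounds follow. Moreover, the second line of \eqref{e.eps_n} implies \eqref{e.upper_hyp}.

\medskip
\noindent\textbf{Step 2: the lower bound.}
For later use, we prove slightly more than we need. Let $f$ be a solution on $[0,T']$, where $T'<T^*$. Suppose that $f(0)$ has bounded support in $v$ and agrees with $\fin$ for large $|x|$. We claim that
\begin{equation}\label{e.lower}
\|f(t)\|_{L^\infty}\ge F(t)\qquad\text{for all }t\in[0,T'].
\end{equation}

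By \eqref{e.scaling}, the function $f_n(t,x,v)=f(t,x_n+\eps_nx,\eps_nv)$ is a solution. For large $n$, we have $T'\le T_n$ and $f_n\le F(T_n)$. Take $R=r_n/\eps_n\ge R_n$. Again for large $n$, we have $f_n(0)=g_n$ on $\{|x|\le2R\}$, and the annulus $\{r_n\le|x-x_n|\le2r_n\}$ lies at distance more than $r_n/2$ from the spatial support of $f(0)$. Lemma \ref{l.decay} then gives
\[
\int_0^{T'}\!\!\int_{R\le|x|\le2R}\int|v|f_n^p
=\eps_n^{-7}\int_0^{T'}\!\!\int_{r_n\le|x-x_n|\le2r_n}\int|v|f^p
\le C_f\,\eps_n^{-7}\,r_n^3\,e^{-2r_n/3},
\]
where $C_f$ does not depend on $n$. Since $\eps_n=e^{-\sqrt{r_n}}$, the right hand side is at most $\eps_n\le\delta_n$ for large $n$. Proposition \ref{p.amplify} yields
\[
\|f(t)\|_{L^\infty}=\|f_n(t)\|_{L^\infty}\ge F_{\theta_n}(t)-\theta_n .
\]
Letting $n\to\infty$ proves \eqref{e.lower}.

\medskip
\noindent\textbf{Step 3: conclusion.}
By Proposition \ref{p.upper}, every solution with datum $\fin$ satisfies $f\le F(t)$ and $|v|^8f\le C$ before time $T^*$. Together with Theorem \ref{t.local}, this proves (i). Together with \eqref{e.lower}, it proves (ii). The same proposition gives (iii), where we use $f\le C/\eta(x-tv)$ for $|v|\le1$ and $f\le C|v|^{-8}$ for $|v|\ge1$.
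\end{proof}

\section{Slow and fast contributions to the collision operator}\label{s.reduction}

We now reduce Proposition \ref{p.amplify} to two lemmas. They are linked by a class of diffusion coefficients that depend only on $(t,x)$.

Fix $\chi\in C^\infty(\R)$ that is positive on $(1,2)$ and zero elsewhere, and let
\begin{equation}\label{e.Sigma}
\Sigma(x)=\int_{\mathbb S^2}\chi(|x\times\omega|)\,\Pi(\omega)\dd\omega .
\end{equation}
This matrix is nonnegative, smooth, and bounded together with all of its derivatives. It vanishes if and only if $|x|\le1$. A \emph{pulse sequence} is a finite sum
\begin{equation}\label{e.pulse}
a(t,x)=\sum_{j}\mu_j(t)\,\Sigma(x/\ell_j),
\qquad\text{where}\quad 0\le\mu_j\in C_c^\infty((0,T))\quad\text{and}\quad0<\ell_j\le\tfrac14 .
\end{equation}

\subsection{The slow particles}
The first lemma constructs barriers for the Landau equation with an added term $a:\nabla^2f$. The barriers are allowed to jump at finitely many times.

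\begin{lemma}\label{l.slow}
Let $T$, $\theta$, and $M$ be as in Proposition \ref{p.amplify}. There are $c_0>0$ and times $0=t_0<\dots<t_J=T$ such that the following holds for every $\alpha>0$. There are a pulse sequence $a$ and functions $\ow>0$ and $\uw$, which on each interval $[t_j,t_{j+1})$ agree with functions that are smooth up to $t_{j+1}$, such that:
\begin{enumerate}
\item[(a)] On each interval $(t_j,t_{j+1})$,
\begin{align}
D\ow&\ge a:\nabla^2\ow+I[\ow]\,|\nabla^2\ow|+16\pi M\ow-q,\label{e.super}\\
D\uw&\le a:\nabla^2\uw-I[\ow]\,|\nabla^2\uw|+8\pi\uw_+^2+q,\label{e.sub}
\end{align}
where $q\ge0$ and $\|q\|_{L^1_tL^p}\le\alpha$.
\item[(b)] For $0<j<J$,
\[
\big\|\big(\min\{M,\ow(t_j^-)\}-\ow(t_j)\big)_+\big\|_{L^p}\le\alpha
\qquad\text{and}\qquad
\uw(t_j)\le\uw(t_j^-)_+ .
\]
\item[(c)] We have $\uw(0)\in C_c^\infty(\R^6)$ and $0\le\uw(0)\le\min\{1-\theta,\ow(0)\}$. For every $t\in[0,T]$, we have $\uw(t)\ge F_\theta(t)-\theta/2$ on a subset of $\{|x|\le1\}\times\R^3$ of measure at least $c_0$.
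\item[(d)] With a universal constant,
\[
\|\nabla^2\ow\|_{L^\infty_{t,x}L^{3/2}_v}+\|\nabla^2\uw\|_{L^\infty_{t,x}L^{3/2}_v}\lesssim M .
\]
Moreover, $\uw\le2M$, and $\uw\le0$ for $|x|\ge4$. The functions $\ow$, $\uw_+$, $\nabla^2\ow$, and $\nabla^2\uw$ are bounded by $Ce^{-c(|x|+|v|)}$, where $C,c>0$ may depend on all of the parameters.
\end{enumerate}
\end{lemma}

\subsection{The fast particles}
The second lemma says that every pulse sequence is generated by a freely moving stream, on which collisions have a negligible effect.

\begin{lemma}\label{l.fast}
Let $a$ be a pulse sequence. For each $U\ge1$, there is a smooth function $\beta=\beta_U\ge0$ on $[0,T]\times\R^6$, with $D\beta=0$ and support in $\{|x|\le2U,\ U\le|v|\le2U\}$, such that, as $U\to\infty$:
\begin{enumerate}
\item[(a)] $A[\beta]$ stays uniformly bounded and converges pointwise to $a$;
\item[(b)] $\|\beta\|_{L^\infty}+\|\nabla^2\beta\|_{L^\infty_{t,x}L^{3/2}_v}\to0$;
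\item[(c)] $\beta^2+\big(I[\beta]+\brak x^{-2}\big)|\nabla^2\beta|\to0$ in $L^\infty_tL^p$.
\end{enumerate}
\end{lemma}

\subsection{The reduction of Proposition \ref{p.amplify}}

\begin{proof}[Proof of Proposition \ref{p.amplify}]
\textbf{Step 1: the datum.}
Let $\alpha>0$, to be fixed at the end in terms of $T$, $\theta$, and $M$. Take $a$, $\ow$, and $\uw$ from Lemma \ref{l.slow}, and then $\beta=\beta_U$ from Lemma \ref{l.fast}. Set
\begin{align*}
H&=|\nabla^2\ow|+|\nabla^2\uw|+|\nabla^2\beta|,\\
q'&=|A[\beta]-a|\,\big(|\nabla^2\ow|+|\nabla^2\uw|\big)+\big(I[\beta]+I[\ow]\big)|\nabla^2\beta|+16\pi\beta^2 .
\end{align*}
As $U\to\infty$, the first term of $q'$ tends to zero in $L^1_tL^p$ by dominated convergence. So do the others, by Lemma \ref{l.fast}(c), because $\brak x^2I[\ow]$ is bounded. We can therefore fix $U\ge2$ so large that
\begin{equation}\label{e.U}
\|q'\|_{L^1_tL^p}\le\alpha,\qquad\|H\|_{L^\infty_{t,x}L^{3/2}_v}\lesssim M,\qquad\beta\le\tfrac12,
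\end{equation}
and so that $\uw(0)$ is supported in $\{|v|<U\}$. Define
\[
g=\uw(0)+\beta(0),\qquad R_0=2U,\qquad\delta=\alpha^p .
\]
The two terms in $g$ have disjoint supports, so $0\le g\le1-\theta$.

\medskip
\noindent\textbf{Step 2: differential inequalities for the errors.}
Let $f$ be as in the statement, and let $w=f-\beta$. We measure the failure of the bounds $\max\{0,\uw\}\le w\le\ow$ by
\[
u_0=-w,\qquad u_1=w-\ow,\qquad u_2=\uw-w,\qquad e=\sum_{i=0}^2(u_i)_+ .
\]
Since $D\beta=0$, each $b\in\{0,\ow,\uw\}$ satisfies
\begin{equation}\label{e.difference}
D(w-b)=A[f]:\nabla^2(w-b)+8\pi f^2+A[f]:\nabla^2(\beta+b)-Db
\end{equation}
on every interval $(t_j,t_{j+1})$. We have $|w|\le\ow+e$, and hence $|A[f]-A[\beta]|\le I[\ow]+I[e]$. It follows that
\begin{equation}\label{e.coefficient}
\big|A[f]:\nabla^2(\beta+b)-a:\nabla^2b\big|\le I[\ow]\,|\nabla^2b|+H\,I[e]+q' .
\end{equation}

We turn to the reaction term. On $\{u_1>0\}$, we have $0<w\le f\le M$, so
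\[
8\pi f^2\le16\pi w^2+16\pi\beta^2\le16\pi M(\ow+e)+q' .
\]
On the other hand, $0\le f\le M$, $\uw\le2M$, and $w\le f$. Thus, everywhere,
\[
8\pi\big(\uw_+^2-f^2\big)\le24\pi M(\uw-f)_+\le24\pi Me .
\]
We insert these bounds and \eqref{e.coefficient} into \eqref{e.difference}. We use \eqref{e.super} for $u_1$ and \eqref{e.sub} for $u_2$, while for $u_0$ the reaction term has a favorable sign. For $i=0,1,2$, the result is
\begin{equation}\label{e.errors}
Du_i\le A[f]:\nabla^2u_i+24\pi Me+H\,I[e]+q+2q'\qquad\text{on }\{u_i>0\}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the errors are small.}
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_R$, supported in $B_{2R}$, and such that $|\nabla\zeta|\le1$. Put
\[
E(t)=\iint\zeta\,e^p\dd v\dd x .
\]
This quantity is bounded, and $E(0)=0$ by Lemma \ref{l.slow}(c).

The key estimate holds at each fixed $(t,x)$. Since $\frac23+\frac1{12}+\frac14=1$, H\"older's inequality, \eqref{e.HLS}, and \eqref{e.U} give
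\[
\int H\,I[e]\,e^{1/3}\dd v\le\|H\|_{L^{3/2}_v}\|I[e]\|_{L^{12}_v}\|e\|_{L^{4/3}_v}^{1/3}\lesssim M\int e^{4/3}\dd v .
\]
On the support of $\nabla\zeta$, we have $\beta=0$ and $\uw\le0$, so that $e\le f$ there. We apply Lemma \ref{l.Lp} to \eqref{e.errors}, sum over $i$, and use \eqref{e.isolated}. For $t\in[t_j,t_{j+1})$ with $t\le T'$, we obtain
\begin{equation}\label{e.gronwall}
E(t)\lesssim E(t_j)+M\int_{t_j}^tE(s)\dd s+\alpha\sup_{[0,T']}E^{1/4}+\delta .
\end{equation}

At a jump time $t_j$, the function $w$ is continuous and $w\le M$. Therefore
\[
(u_1(t_j))_+\le(u_1(t_j^-))_++\big(\min\{M,\ow(t_j^-)\}-\ow(t_j)\big)_+ .
\]
The second inequality in Lemma \ref{l.slow}(b) gives
\[
(u_2(t_j))_+\le(u_2(t_j^-))_++(u_0(t_j))_+ .
\]
Using the first inequality in Lemma \ref{l.slow}(b), we conclude that $E(t_j)\lesssim E(t_j^-)+\alpha^p$.

We combine this with \eqref{e.gronwall} and Gr\"onwall's inequality on each of the $J$ intervals. Recalling that $\delta=\alpha^{4/3}$, we find
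\[
\sup_{[0,T']}E\le C\Big(\alpha\sup_{[0,T']}E^{1/4}+\alpha^{4/3}\Big),
\qquad\text{and hence}\qquad
\sup_{[0,T']}E\le C'\alpha^{4/3}.
\]
Here $C$ and $C'$ depend only on $M$ and $J$. In particular, they do not depend on $\alpha$.

Now choose $\alpha$ so that $C'\alpha^{4/3}<c_0(\theta/2)^{4/3}$. Suppose that $\|f(t)\|_{L^\infty}<F_\theta(t)-\theta$ for some $t\le T'$. Then $e\ge\uw-f\ge\theta/2$ on the set from Lemma \ref{l.slow}(c), so $E(t)\ge c_0(\theta/2)^{4/3}$. This contradiction completes the proof.
\end{proof}

\section{Barriers for the slow particles}\label{s.slow}

\begin{proof}[Proof of Lemma \ref{l.slow}]
Let $J$ be a large integer, depending only on $T$, $\theta$, and $M$. Set
\[
h=T/J,\qquad\kappa=hM,\qquad t_j=jh,\qquad\ell_j=4^{-j}.
\]
On the $j$th interval $[t_j,t_{j+1}]$, we use the coordinates
\[
\tau=\frac{t-t_j}h,\qquad X=\frac{x-(t-t_j)v}{\ell_j},\qquad V=\frac{hv}{\ell_j}.
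\]
Then $D\tau=1/h$, $DX=DV=0$, and $\nabla_v=(h/\ell_j)(\nabla_V-\tau\nabla_X)$. At time $t_{j+1}$, these coordinates are related to those of the next interval, which we denote by $(X',V')$, through
\begin{equation}\label{e.transition}
X=\tfrac14(X'-V')\qquad\text{and}\qquad V=\tfrac14V'.
\end{equation}
We first construct barriers without pulses, and then add the pulses.

\medskip
\noindent\textbf{Step 1: the upper barrier.}
Let
\[
\ob_j=M\exp\Big(5+\tau-\brak X-\tfrac18\brak V\Big).
\]
Then $I[\ob_j]\lesssim M(\ell_j/h)^2$. Consequently, any smooth function $\Psi$ of $(\tau,X,V)$ satisfies
\begin{equation}\label{e.self_diffusion}
I[\ob_j]\,|\nabla^2\Psi|\lesssim M\,|\nabla^2_{X,V}\Psi| .
\end{equation}
We have $|\nabla^2_{X,V}\ob_j|\lesssim\ob_j$ and $D\ob_j=M\ob_j/\kappa$. If $\kappa$ is smaller than a universal constant, it follows that
\begin{equation}\label{e.super0}
D\ob_j\ge I[\ob_j]\,|\nabla^2\ob_j|+16\pi M\ob_j .
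\end{equation}

Now let $t=t_{j+1}$ and $|x|\le\ell_{j+1}$, that is, $|X'|\le1$. By \eqref{e.transition}, $\brak X\ge(|V'|-1)/4$. Therefore
\begin{equation}\label{e.reset_upper}
\min\{M,\ob_j\}\le\big(M\ob_j\big)^{1/2}\le Me^{\frac{25}8-\frac{|V'|}8}\le Me^{5-\sqrt2-\frac{1+|V'|}8}\le\ob_{j+1}.
\end{equation}
This is the step in which localization in space turns into localization in velocity.

\medskip
\noindent\textbf{Step 2: the lower barrier.}
Write $K_s=\{|X|\le s,\ |V|\le s\}$. Fix smooth functions $\varphi,\psi\colon\R^6\to[0,1]$ of $(X,V)$ such that
\begin{gather*}
\varphi=1\ \text{ on }K_{3/4},\qquad\varphi=0\ \text{ outside }K_1,\\
\psi=1\ \text{ on }K_1\setminus K_{3/4},\qquad\psi=0\ \text{ on }K_{1/2}\text{ and outside }K_2 .
\end{gather*}
For universal constants $C_1$ and $C_2$, chosen below, define
\begin{gather*}
m_0=1-\theta,\qquad m_{j+1}=m_j\big(1+8\pi m_jh-C_2\kappa^2\big),\\
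\ub_j=m_j\Big[(1+8\pi m_jh\tau)\,\varphi-C_1\kappa\tau\,\psi-C_2\kappa^2\tau\Big].
\end{gather*}
Once $C_1$ and $C_2$ are fixed, we take $J$ so large that $8\pi\kappa\le1$ and $C_2\kappa^2\le C_1\kappa\le1/4$.

Since $F_\theta$ is convex, induction gives $0<m_j\le F_\theta(t_j)\le M$. In particular, $\ub_j\le2M$. The recursion for $m_j$ is the Euler scheme for $F_\theta$, perturbed by $O(h^2)$ at each step. Increasing $J$ if necessary, we may thus assume that
\begin{equation}\label{e.euler}
\min\{m_j,m_{j+1}\}\ge F_\theta(t_{j+1})-\theta/2\qquad\text{for }0\le j<J .
\end{equation}

We check that $\ub_j$ is a subsolution. First,
\[
D\ub_j=8\pi m_j^2\varphi-m_jM\big(C_1\psi+C_2\kappa\big).
\]
Second, $|\nabla^2_{X,V}\varphi|\lesssim\psi$. By \eqref{e.self_diffusion}, there is a universal constant $C_0$, independent of $C_1$ and $C_2$, such that
\[
I[\ob_j]\,|\nabla^2\ub_j|\le C_0\,m_jM\,(\psi+C_1\kappa).
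\]
Third, $\ub_j\ge m_j(1-2C_1\kappa)$ on $K_{3/4}$, while $\varphi\le\psi$ outside $K_{3/4}$. Hence, everywhere,
\[
(\ub_j)_+^2\ge m_j^2\,(\varphi-\psi-4C_1\kappa).
\]
With the choices $C_1=C_0+8\pi$ and $C_2=(C_0+32\pi)C_1$, these three relations give
\begin{equation}\label{e.sub0}
D\ub_j\le-I[\ob_j]\,|\nabla^2\ub_j|+8\pi(\ub_j)_+^2 .
\end{equation}

Finally, consider the cell
\[
\mathcal C_{j+1}=\{|x|\le\ell_{j+1},\ |v|\le\ell_{j+1}/h\}.
\]
It is contained in $K_{1/2}$ for every $t\in[t_j,t_{j+1}]$. Therefore
\begin{equation}\label{e.plateau}
\ub_j=(1-\tau)m_j+\tau m_{j+1}\qquad\text{on }[t_j,t_{j+1}]\times\mathcal C_{j+1}.
\end{equation}
On the other hand, $\ub_{j+1}(t_{j+1})=m_{j+1}\varphi(X',V')$ is at most $m_{j+1}$ and vanishes outside $\mathcal C_{j+1}$.

\medskip
\noindent\textbf{Step 3: the pulses.}
From now on, $J$ is fixed. Let $\Lambda>0$ be large and $d\in(0,h)$ be small. On $[t_j,t_{j+1}]$, choose a smooth nondecreasing function $\lambda(t)$ that equals $0$ for $t\le t_{j+1}-d$ and equals $\Lambda$ near $t_{j+1}$. On this interval, write $\Sigma_j(x)=\Sigma(x/\ell_{j+1})$ and set
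\[
a=\lambda'(t)\,\Sigma_j(x),\qquad P=\exp\big(\lambda(t)\,\Sigma_j(x):\nabla^2\big),\qquad\ow=P\ob_j,\qquad\uw=P\ub_j .
\]
That is, $P$ is the convolution in $v$ with the centered Gaussian measure of covariance $2\lambda(t)\Sigma_j(x)$. It preserves constants and positivity, commutes with $\nabla^2$, and is a contraction in every Lebesgue norm in $v$. It is the identity if $t\le t_{j+1}-d$ or $|x|\le\ell_{j+1}$. The coefficient $a$ is a pulse sequence. We now verify (a)--(d), in reverse order.

\smallskip
\emph{Property (d).} The quantity $\|\nabla^2b\|_{L^{3/2}_v}$ is invariant under dilations in $v$. It is therefore $\lesssim M$ for $b=\ob_j$ and $b=\ub_j$, and $P$ does not increase it. The function $\ob_j$ and its derivatives decay exponentially in $(x,v)$. The function $\ub_j$ is the sum of a smooth function supported in $K_2\subset\{|x|\le4\}$ and the term $-C_2m_j\kappa^2\tau\le0$, which depends only on $t$. The covariance of $P$ is bounded by a multiple of $\Lambda$, so $P$ preserves exponential decay, with constants independent of $d$. This proves (d).

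\smallskip
\emph{Property (c).} We have $\uw(0)=(1-\theta)\varphi$, and $\ow(0)\ge M\ge1$ on $K_1$. Since $P$ is the identity on $\mathcal C_{j+1}$, the remaining claim follows from \eqref{e.euler} and \eqref{e.plateau}, with $c_0=|\mathcal C_J|$.

\smallskip
\emph{Property (b).} The inequality for $\uw$ follows from \eqref{e.plateau} and the sentence after it. For $\ow$, inequality \eqref{e.reset_upper} shows that
\[
\big\|\big(\min\{M,\ow(t_{j+1}^-)\}-\ow(t_{j+1})\big)_+\big\|_{L^p}^p
\le\int_{|x|>\ell_{j+1}}\big\|e^{\Lambda\Sigma_j(x):\nabla^2}\,\ob_j(t_{j+1},x,\cdot)\big\|_{L^p_v}^p\dd x .
\]
Fix $|x|>\ell_{j+1}$, so that $\Sigma_j(x)\ne0$. As $\Lambda\to\infty$, the function inside the norm keeps its $L^1_v$-norm. It also tends to zero uniformly in $v$, as one sees from the Fourier transform. Since $p>1$, it tends to zero in $L^p_v$. The integrand is bounded by $\|\ob_j(t_{j+1},x,\cdot)\|_{L^p_v}^p$, so dominated convergence applies. We fix $\Lambda$ so large that the right hand side is at most $\alpha^p$ for every $j$.

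\smallskip
\emph{Property (a).} For $t\le t_{j+1}-d$, inequalities \eqref{e.super} and \eqref{e.sub} hold with $q=0$, by \eqref{e.super0} and \eqref{e.sub0}. For $t>t_{j+1}-d$ and $b\in\{\ob_j,\ub_j\}$, we compute
\[
D(Pb)-a:\nabla^2Pb=P\partial_tb+v\cdot P\nabla_xb+\lambda(t)\,(v\cdot\nabla_x\Sigma_j):\nabla^2Pb .
\]
The right hand side does not involve $\lambda'$. When $b=\ub_j$, it contains the constant $-C_2m_jM\kappa$, which has the favorable sign in \eqref{e.sub}. The term $8\pi\uw_+^2$ also has the favorable sign. All of the other terms here, and the terms $I[\ow]|\nabla^2\ow|$, $I[\ow]|\nabla^2\uw|$, and $16\pi M\ow$, are bounded in $L^p$ uniformly in $t$ and $d$. We let $q$ be the sum of their absolute values. Then $\|q\|_{L^1_tL^p}\le Cd$, with $C$ independent of $d$. Choosing $d$ small finishes the proof.
\end{proof}

\section{Streams of fast particles}\label{s.fast}

\begin{proof}[Proof of Lemma \ref{l.fast}]
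In this proof, implicit constants may depend on $a$, but not on $U$. Fix $0\le\vartheta\in C_c^\infty((1,2))$ with $\int\vartheta(s)\,s\dd s=1$. For $a$ as in \eqref{e.pulse}, define
\[
\beta(t,x,v)=\frac1{U^2}\,\vartheta\Big(\frac{|v|}U\Big)\sum_j\mu_j\Big(t-\frac{x\cdot v}{|v|^2}\Big)\,\chi\Big(\frac{|x\times\hat v|}{\ell_j}\Big).
\]
This function depends only on the speed of a free particle, the time of its closest approach to the origin, and the distance of that approach. All three are conserved, so $D\beta=0$.

\medskip
\noindent\textbf{Step 1: size estimates.}
On the support of $\beta$, we have $|x\times\hat v|\le1/2$ and $|x\cdot\hat v|\le2UT\le U$. Hence $|x|\le2U$ there. For fixed $x$, the first condition confines $\hat v$ to a set of measure $\lesssim\brak x^{-2}$. It follows that
\begin{equation}\label{e.support}
|\supp\beta(t,x,\cdot)|\lesssim U^3\brak x^{-2}
\qquad\text{and}\qquad
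|\supp\beta(t,\cdot,\cdot)|\lesssim U^4 .
\end{equation}
For $k=1,2$, the $k$th derivatives in $v$ of $|v|/U$, $x\cdot v/|v|^2$, and $x\times\hat v$ are $\lesssim\brak xU^{-k}$ on the support of $\beta$. Using also \eqref{e.HLS} and \eqref{e.support}, we obtain
\begin{equation}\label{e.beta_bounds}
\beta\lesssim U^{-2},\qquad|\nabla^2\beta|\lesssim U^{-4}\brak x^2,\qquad I[\beta]\lesssim\brak x^{-4/3}.
\end{equation}

From \eqref{e.support} and \eqref{e.beta_bounds}, and since $|x|\le2U$ on the support,
\[
\|\nabla^2\beta(t,x,\cdot)\|_{L^{3/2}_v}\lesssim U^{-2}\brak x^{2/3}\lesssim U^{-4/3}.
\]
This proves (b). The function in (c) is $\lesssim U^{-4}\brak x^{2/3}\lesssim U^{-10/3}$, and it is supported on a set of measure $\lesssim U^4$. Its $L^{4/3}$-norm is therefore $\lesssim U^{-1/3}$, which proves (c).

\medskip
\noindent\textbf{Step 2: the diffusion generated by the stream.}
By \eqref{e.beta_bounds}, $A[\beta]$ is bounded uniformly in $U$. The substitution $v_*=Uz$ gives
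\[
A[\beta](t,x,v)=\sum_j\int_{\R^3}\frac{\Pi(z-v/U)}{|z-v/U|}\,\vartheta(|z|)\,\mu_j\Big(t-\frac{x\cdot z}{U|z|^2}\Big)\,\chi\Big(\frac{|x\times\hat z|}{\ell_j}\Big)\dd z .
\]
Fix $(t,x,v)$ and let $U\to\infty$. The integrand converges uniformly on $\{1\le|z|\le2\}$. In polar coordinates, the limit of the integral is $\sum_j\mu_j(t)\Sigma(x/\ell_j)=a(t,x)$, by \eqref{e.Sigma} and the normalization of $\vartheta$. This proves (a).
\end{proof}

\section{Upper bounds}\label{s.upper}

\subsection{Decay away from the initial support}

\begin{proof}[Proof of Lemma \ref{l.decay}]
Consider
\[
b=L\exp\big(C't+\brak L-r+\brak{x-tv-x_0}-\brak v\big).
\]
The assumptions imply that $f(0)\le b(0)$. We have $Db=C'b$ and $|\nabla^2b|\lesssim b$, while $|A[f]|+f\lesssim L$. Hence $Db\ge A[f]:\nabla^2b+8\pi fb$ if $C'$ is a large multiple of $L$. Lemma \ref{l.max} gives $f\le b$. It remains to evaluate at $x=x_0$ and use $t\le T^*<1/2$.
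\end{proof}

\subsection{Bounds up to the blowup time}
We use a polynomial barrier, in the spirit of \cite{GH,GHS}. Here its height and its width vary slowly in space.

\begin{proof}[Proof of Proposition \ref{p.upper}]
\textbf{Step 1: the barriers.}
Let $\sigma=1-8\pi T\in(0,1]$. For constants $K$, $N$, and $c_1$, to be chosen in this order, define
\[
G(t,y)=\frac1{1-8\pi t+e^{-Kt}\eta(y)}
\qquad\text{and}\qquad
\varrho(t,y)^8=c_1\,G(t,y)^{N-1}\big(\eta(y)+\sigma\big)^{2N}.
\]
Unless stated otherwise, these functions are evaluated at $y=x-tv$. Set
\[
B=G\,\varrho^8\,|v|^{-8}.
\]
We have $G\ge1/2$ and $G(\eta+\sigma)\le e^K+1$. Since $N\ge7$, it follows that
\begin{equation}\label{e.Grho}
(G\varrho)^8\le c_1\,C(K,N),
\end{equation}
with a constant that does not depend on $T$. We take $c_1$ small enough that $G\varrho\le1/2$, so that $\varrho\le1$. We set $c_*=2^{-N}c_1$, so that \eqref{e.upper_hyp} gives $f\le\min\{G,B\}$ at $t=0$. We will show that
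\begin{equation}\label{e.GB}
f\le\min\{G,B\}\qquad\text{on }[0,T].
\end{equation}

Both choices of $\eta$ satisfy
\[
|\nabla_y\eta|+|\nabla_y^2\eta|\lesssim\eta/N
\qquad\text{and}\qquad
\eta(y)\le(1+|y-y'|)^{1/(3N)}\eta(y').
\]
The functions $G$ and $\eta+\sigma$ inherit both properties. Thus, with constants independent of $K$, $N$, and $c_1$,
\begin{equation}\label{e.GB_derivatives}
\begin{aligned}
DG&=G^2\big(8\pi+Ke^{-Kt}\eta\big), &\qquad |\nabla^2G|&\lesssim G^2e^{-Kt}\eta\le G,\\
DB&\ge8\pi NGB, & |\nabla^2B|&\lesssim(1+|v|^{-2})B .
\end{aligned}
\end{equation}
Let $G_0$ and $\varrho_0$ be the values of $G$ and $\varrho$ at $y=x$. In passing from $y=x$ to $y=x-tv$, each of $G$, $G\varrho^2$, and $G\varrho^8$ changes by a factor of at most $1+|v|$. Since $\varrho_0\le1$, we deduce that
\begin{equation}\label{e.envelope}
\min\{G,B\}\lesssim G_0\min\big\{1,(\varrho_0/|v|)^7\big\}.
\end{equation}

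\medskip
\noindent\textbf{Step 2: a bootstrap argument.}
Suppose that $f\le\min\{G,B\}$ at some time $t_0<T$. On $[0,T]$, the quantities $f$ and $A[f]$ are bounded. Moreover, $\varrho$ is bounded below, because $\sigma>0$.

By \eqref{e.GB_derivatives}, there is then a constant $L$, depending on $f$ and $T$ but not on $t_0$, with two properties. First, $e^{L(t-t_0)}G$ is a supersolution of the linear equation $Du=A[f]:\nabla^2u+8\pi fu$. Second, $e^{L(t-t_0)}B$ is a supersolution of the same equation in the region $\{|v|>\varrho\}=\{B<G\}$. We apply Lemma \ref{l.max} first to $G$ and then to $B$. This gives
\[
f\le2\min\{G,B\}\qquad\text{for }t_0\le t\le\min\{T,\ t_0+L^{-1}\log2\}.
\]

On this time interval, \eqref{e.envelope} implies that
\[
|A[f]|\lesssim G_0\varrho_0^2\le(1+|v|)\,G\varrho^2 .
\]
By \eqref{e.Grho}, we have $|A[f]|\le1$ if $c_1$ is small enough. Also, $|A[f]|\,|v|^{-2}\lesssim G$ where $|v|>\varrho$.

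Returning to \eqref{e.GB_derivatives}, we may therefore fix universal constants $K$ and $N$ such that
\[
DG\ge A[f]:\nabla^2G+8\pi G^2,
\qquad\text{and}\qquad
DB\ge A[f]:\nabla^2B+8\pi GB\quad\text{where }|v|>\varrho .
\]
Lemma \ref{l.max}, applied to $f-G$, shows that $f\le G$ on the time interval in question. The set $\{f>B\}$ is then contained in $\{|v|>\varrho\}$, and the same lemma, applied to $f-B$, shows that $f\le B$. Repeating this argument finitely many times proves \eqref{e.GB}.

\medskip
\noindent\textbf{Step 3: conclusion.}
The pointwise bounds follow from \eqref{e.GB}, because $G\le\min\{F(t),e^K/\eta\}$ and $G\varrho^8\le1$. For the integral bound, we use $f|\log f|\lesssim f^2+f^{1/2}$, together with \eqref{e.Grho} and \eqref{e.envelope}:
\[
\int\big(1+|v|^2+|\log f|\big)f\dd v\lesssim\big(G_0+G_0^2+G_0^{1/2}\big)\varrho_0^3\lesssim1 .\qedhere
\]
\end{proof}

\section{Deriving Theorem \ref{t.torus} and Corollary \ref{c.dense}}\label{s.consequences}

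\begin{proof}[Proof of Theorem \ref{t.torus}]
Choose $\theta$ so small that $F_\theta-\theta\ge F-\eps$ on $[0,T]$, and apply Proposition \ref{p.amplify} with $M=F(T)$. By \eqref{e.scaling}, we may replace $g$ by $g(x/\eps_0,v/\eps_0)$ for any $\eps_0\in(0,1)$, at the cost of changing $\delta$. We may therefore assume that $g$ satisfies \eqref{e.upper_hyp} with $\eta\equiv\theta$.

For large $L$, let
\[
\fin(x,v)=\sum_{k\in\mathbb Z^3}g\big(L(x-k),Lv\big).
\]
This is a smooth function on $\T^3\times\R^3$ that takes values in $[0,1]$ and vanishes for $|v|\ge\eps$. Let $f$ be the solution given by Theorem \ref{t.local}, and put $f_L(t,x,v)=f(t,x/L,v/L)$.

Proposition \ref{p.upper} applies to $f_L$. It shows that $f$ extends to $[0,T^*)$, that $f\le F(t)$, and that $\|f_L(t)\|_{L^\infty_8}$ is bounded on $[0,T]$ uniformly in $L$. Take $R=L/8$. For large $L$, we have $f_L(0)=g$ on $\{|x|\le2R\}$. By Lemma \ref{l.decay}, the integral in \eqref{e.isolated} is $O(L^3e^{-L/8})$, which is at most $\delta$ for large $L$. Proposition \ref{p.amplify} now gives the lower bound.
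\end{proof}

\begin{proof}[Proof of Corollary \ref{c.dense}]
By the second symmetry in \eqref{e.scaling}, we may assume that $\lambda=1$. Let $g$ be the sum of the terms with $n\ge n_0$ in \eqref{e.datum}. It tends to zero in $L^1\cap H^s$ as $n_0\to\infty$. The datum $f_0+g$ has bounded support in $v$ and agrees with $\fin$ for large $|x|$. Every solution with this datum therefore satisfies \eqref{e.lower}, so none can remain bounded up to time $T^*$.
\end{proof}

\end{document}
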